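\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent$\diamond$ {\em #1}}

\title[Non-exchangeable systems with singular interactions]{Mean-field limit of non-exchangeable systems\\ with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
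Jabin, Poyato and Soler proved the mean-field limit of deterministic multi-agent systems on sparse, non-symmetric graphs for Lipschitz kernels, and left singular kernels open. We extend their theorem to a class of kernels which contains the Lipschitz ones and, for non-negative weights, all repulsive Riesz forces $x/|x|^{\alpha+1}$ with $0\le\alpha<d-1$. The result holds for all times, without noise or cut-off, for initial densities that are merely bounded, and for degrees that diverge arbitrarily slowly. For regular data we also obtain an algebraic rate in relative entropy. That second conclusion fails at the Coulomb exponent $\alpha=d-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction. Singular interactions on sparse graphs}

This article concerns the limit $N\to\infty$ of the system
\begin{equation}\label{ode}
\frac{dX_i}{dt}=\sum_{j=1}^N w_{ij}\,K(X_i-X_j),\qquad X_i(0)=X_i^0\in\R^d,
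\end{equation}
when the kernel $K$ is singular. The weights $w_{ij}=w^N_{ij}$ describe a directed graph. We take $w_{ii}=0$, and terms with zero weight are always omitted. The scaling of the graph is
\begin{equation}\label{sums}
\max_i\sum_j|w_{ij}|\le1,\qquad \max_j\sum_i|w_{ij}|\le 1,
\end{equation}
where any other constant could be absorbed in $K$, together with
\begin{equation}\label{small}
\eps_N:=\frac1N\sum_{i,j}w_{ij}^2\longrightarrow0 .
\end{equation}
Note that $\eps_N\le\max|w_{ij}|\le 1$. A regular graph of degree $D_N$ with weights $1/D_N$ has $\eps_N=1/D_N$, so $D_N$ may diverge at any speed.

The expected limit is the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tf(t,x,\xi)+\divop_x\Big(f(t,x,\xi)\int_0^1w(\xi,d\zeta)\int_{\R^d}K(x-y)\,f(t,y,\zeta)\,dy\Big)=0 .
\end{equation}
Here $\xi\in[0,1]$ labels the agents and $w\in L^\infty_\xi\cM_\zeta\cap L^\infty_\zeta\cM_\xi$ is an {\em extended graphon}. Jabin, Poyato and Soler \cite[Theorem 1.1]{JPS} proved that, along a subsequence, the empirical measure $\mu_N=\frac1N\sum_i\delta_{X_i}$ converges to $\int_0^1f\,d\xi$ for a solution of \eqref{vlasov}. They assume \eqref{sums}, $\max|w_{ij}|\to0$, independent data with bounded second moments and densities bounded in $W^{1,1}\cap W^{1,\infty}$, and $K\in W^{1,1}\cap W^{1,\infty}$. They name the Lipschitz bound on $K$ as the main issue left open by their theorem. Our purpose is to go beyond that bound.

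\subsection{Singular kernels and identical weights}
Much is known when $w_{ij}=1/N$. Hauray \cite{Hau} treated sub-Coulomb forces by controlling the minimal distance between particles. Jabin and Wang \cite{JW} developed the relative entropy method. The modulated energy covers Coulomb and Riesz flows \cite{Ser,NRS}. The duality method covers locally square-integrable forces and the planar Coulomb force \cite{BDJ,DJ}. Nguyen and Serfaty \cite{NS} recently treated attractive and non-potential forces for well-prepared configurations.

These arguments do not apply directly under \eqref{sums}--\eqref{small}. Two agents now follow different mean fields $\bar u_i$ and $\bar u_j$, so their limiting trajectories may cross. Symmetrization no longer weakens the singularity, since $\bar u_i(x)-\bar u_j(y)$ does not vanish at $x=y$. Moreover, $N$ may be arbitrarily large compared with the degree, so one cannot expect the neighborhoods of all agents to be well behaved at once.

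\subsection{General weights}
The theory of \cite{JPS} has been developed in several directions: integrate-and-fire networks \cite{JZ}, a bi-coupling distance for dense graphs \cite{Zhou}, non-conservative and adaptive dynamics \cite{GR,Rys}, and action convergence of coupled dynamics \cite{ST}. These works do not address singular forces. For systems with non-degenerate noise, Lacker, Yeung and Zhou \cite{LYZ} obtain sharp entropy estimates for general matrices, under an assumption that covers bounded or Lipschitz kernels. Singular kernels have been treated for weights of the form $w_{ij}=w_j/N$, with noise in \cite{WZZ} and without noise in \cite{BCJ}. An extension of the noisy result to $\ell^r$-graphons is indicated in \cite{WZZ}. We know of no earlier result for the deterministic system \eqref{ode} with a singular force under the scaling \eqref{sums}--\eqref{small} alone.

\subsection{The new results}
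Fix $1\le p<\infty$ and let $q\in(1,\infty]$ be the conjugate exponent. Let $K\in L^p+L^\infty$ be a Borel vector field defined at every point. We assume that there are lower semicontinuous functions $G,\Gamma:\R^d\to[0,\infty]$, both in $L^p+L^\infty$, such that
\begin{equation}\label{K1}\tag{K1}
|K(x)-K(y)|\le|x-y|\,\big(G(x)+\Gamma(y)\big)\qquad\text{for all }x\ne y .
\end{equation}
This implies $\nabla K\in L^p+L^\infty$. We also assume that, for constants $a>0$ and $A\ge0$ independent of $N$,
\begin{equation}\label{K2}\tag{K2}
w_{ij}\,\divop K\ge|w_{ij}|\,(aG-A)\qquad\text{a.e., for all }i,j .
\end{equation}
A bounded Lipschitz kernel satisfies both conditions with $G=0$, whatever the signs of the weights. If $w_{ij}\ge0$, both also hold for
\begin{equation}\label{riesz}
K(x)=\frac{x}{|x|^{\alpha+1}},\qquad 0\le\alpha<d-1,\qquad 1\le p<\frac d{\alpha+1}.
\end{equation}
More examples are given in Section \ref{sec:examples}.

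We call a locally absolutely continuous solution of \eqref{ode} on $[0,\infty)$ {\em admissible} if $t\mapsto\sum_{i,j}|w_{ij}|\,G(X_i-X_j)$ is locally integrable. This is no restriction when $G=0$. For \eqref{riesz} it means that connected agents never collide.

\begin{theo}\label{main}
Assume \eqref{sums}, \eqref{K1} and \eqref{K2}. Let the $X_i^0$ be independent, with densities $f_i^0$ such that
\[
M_0:=\sup_N\max_i\big(\|f_i^0\|_{L^q}+\E|X_i^0|^2\big)<\infty .
\]
\begin{enumerate}
\item[(i)] Almost surely, \eqref{ode} has exactly one admissible solution.
\item[(ii)] Let $\bar X_1,\dots,\bar X_N$ be the independent processes solving the McKean system \eqref{mckean}. For every $T>0$ there is $C$, independent of $N$, such that
\begin{equation}\label{rate}
\frac1N\sum_{i=1}^N\E\Big[1\wedge\sup_{t\le T}|X_i(t)-\bar X_i(t)|\Big]\le\frac{C}{\log(1+1/\eps_N)} .
\end{equation}
\item[(iii)] Assume also \eqref{small}. Then there are an extended graphon $w$, a solution $f$ of \eqref{vlasov} and a subsequence such that, for every $T>0$, we have $f\in L^\infty([0,T]\times[0,1];L^1\cap L^q)$ and
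\[
\E\sup_{t\le T}W_1\Big(\mu_N(t),\int_0^1f(t,\cdot,\xi)\,d\xi\Big)\longrightarrow0 .
\]
If the $f_i^0$ are uniformly bounded in $W^{1,1}\cap W^{1,\infty}$, then $f\in L^\infty([0,T]\times[0,1];W^{1,1}\cap W^{1,\infty})$.
\end{enumerate}
\end{theo}

The case $G=0$, $p=1$ contains \cite[Theorem 1.1]{JPS}. (Diagonal weights are allowed there. They add a drift $w_{ii}K(0)=o(1)$, which is negligible by Gronwall's lemma.) Weaker conditions on the data and the weights were already suggested in the comments of \cite{JPS}. The essential improvement here is the class of kernels.

For regular data we obtain an algebraic rate, and no derivative of $K$ other than its divergence is needed. Let $\cH(\cdot|\cdot)$ denote relative entropy. Let $F_t^s$ be the joint law at time $t$ of the solution of \eqref{ode} with $K$ replaced by its mollification $K_s$ at scale $s$.

\begin{theo}\label{second}
Let $1<p\le2$ and $K,\divop K\in L^p+L^\infty$. Assume \eqref{sums}, and that for each $L>0$ there is $M_L$, independent of $N$, with
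\begin{equation}\label{K3}\tag{K3}
w_{ij}\,\divop K\ge|w_{ij}|\,(L|K|-M_L)\qquad\text{a.e., for all }i,j.
\end{equation}
Let the $X_i^0$ be independent, with $\E|X_i^0|^2$ and $\Lip(\log f_i^0)$ bounded uniformly in $i$ and $N$. Then there are $T_*>0$, independent of $N$, and a solution $(\bar f_i)$ of \eqref{mckean} on $[0,T_*)$ with the following property. For $t\le T<T_*$ and fixed $N$, the laws $F^s_t$ are tight, and each limit point $F_t$ as $s\to0$ satisfies
\begin{equation}\label{entrate}
\frac1N\,\cH\Big(F_t\,\Big|\bigotimes_{i=1}^N\bar f_i(t)\Big)\le\frac CN\sum_{i,j}|w_{ij}|^p\le C\,\eps_N^{\,p-1},
\end{equation}
with $C$ independent of $N$. Under \eqref{small} and along a subsequence, the empirical measure under $F_t$ converges narrowly in probability to $\int_0^1f(t,\cdot,\xi)\,d\xi$, where $f$ solves \eqref{vlasov} on $[0,T_*)$ for some extended graphon.

If \eqref{K1} and \eqref{K2} hold, then so does \eqref{K3}, we may take $T_*=\infty$, and $F_t$ is the law of the admissible solution.
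\end{theo}

Both theorems thus apply for all times to the whole range \eqref{riesz}. The left side of \eqref{entrate} need not tend to zero when $\alpha=d-1$; see Remark \ref{coulomb}. We do not treat attractive or purely conservative power singularities, and we leave open whether Theorem \ref{main}(iii) holds for the Coulomb force. For identical weights, the works quoted above reach stronger singularities than ours.

\section{Notations, examples and sketch of the proof}

\subsection{Notations}
Constants $C$ may depend on $d$, $T$, the kernel and the constants in the assumptions. They do not depend on $N$ or on any mollification or mesh parameter. For a finite signed measure $\sigma$ on $\R^d$ we set
\[
\|\sigma\|_*:=\sup\Big\{\int\phi\,d\sigma:\ \|\phi\|_{L^\infty}\le1,\ \Lip\phi\le1\Big\}.
\]
Truncating test functions at height $R\ge1$ gives, for probability measures,
\begin{equation}\label{W1}
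W_1(\sigma,\sigma')\le R\,\|\sigma-\sigma'\|_*+\frac1R\int|x|^2\,d(\sigma+\sigma').
\end{equation}

An extended graphon is a signed measure $w$ on $[0,1]^2$ such that both marginals of $|w|$ have bounded densities. It disintegrates as $w(\xi,d\zeta)\,d\xi=w(d\xi,\zeta)\,d\zeta$, and so belongs to the space $L^\infty_\xi\cM_\zeta\cap L^\infty_\zeta\cM_\xi$ of \cite{JPS}. A solution of \eqref{vlasov} is a measurable $f$ such that, for a.e.\ $\xi$, $f(\cdot,\cdot,\xi)$ is a narrowly continuous curve of probability densities satisfying \eqref{vlasov} in distributions in $(t,x)$.

\subsection{Basic estimates on the kernel}
Let $\rho_r\ge 0$, $0<r\le1$, be a standard mollifier supported in the ball of radius $r$. For $k\in L^p+L^\infty$ we write $k_r=k*\rho_r$ and $k_0=k$. H\"older's inequality gives
\begin{equation}\label{holder}
\big\||k_r|*|g|\big\|_{L^\infty}\le C\|g\|_{L^1\cap L^q}\qquad(0\le r\le1),
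\end{equation}
and, for $r>0$,
\begin{equation}\label{moll}
\|k_r\|_{L^\infty}\le Cr^{-d},\qquad\|k_r*\sigma\|_{L^\infty}\le Cr^{-d-1}\|\sigma\|_* .
\end{equation}

\begin{lem}
Assume \eqref{K1}. Then $\nabla K\in L^p+L^\infty$. For $r,s\in[0,1]$ and $\theta\in(0,1]$ we have
\begin{gather}
\|K_r*g\|_{W^{1,\infty}}\le C\|g\|_{L^1\cap L^q},\qquad \|(K-K_r)*g\|_{L^\infty}\le Cr\|g\|_{L^1\cap L^q},\label{lip}\\
\int|K_r*\sigma|\,|g|\,dx\le C\|g\|_{L^1\cap L^q}\|\sigma\|_*,\label{dual}\\
|K_s(x)-K_r(y)|\le(|x-y|+r+s)\,\big(G_s(x)+\Gamma_r(y)\big)\qquad\text{if }r+s>0,\label{point}\\
|K_s|\le\theta\,G_s+C_\theta .\label{absorb}
\end{gather}
\end{lem}

\begin{proof}
Testing difference quotients against smooth functions gives $|\partial_lK|\le G+\Gamma$. The first bound in \eqref{lip} follows from \eqref{K1} and \eqref{holder}, and it implies the second. For \eqref{dual}, choose a field $e$ with $|e|\le1$ and $|K_r*\sigma|=e\cdot K_r*\sigma$. The left side equals $\int\phi\,d\sigma$ with $\phi(y)=\int K_r(x-y)\cdot e(x)|g(x)|\,dx$, and $\phi$ is bounded in $W^{1,\infty}$ as in \eqref{lip}. Averaging \eqref{K1} in both variables gives \eqref{point}. In particular $|K|\le\theta G+|K_\theta|+\theta\,\Gamma_\theta$. The last two terms are bounded, and convolution with $\rho_s$ gives \eqref{absorb}.
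\end{proof}

\subsection{Examples}\label{sec:examples}
\mbox{}

(a) {\em Riesz forces.} Let $w_{ij}\ge0$ and $K(x)=(x+Jx)|x|^{-\alpha-1}$, with $K(0)=0$, $J$ an antisymmetric matrix and $0\le\alpha<d-1$. Then \eqref{K1} holds with $G=\Gamma=C|x|^{-\alpha-1}$. Condition \eqref{K2} holds because $\divop K=(d-1-\alpha)|x|^{-\alpha-1}$. Along a solution, $\ell=\min_{w_{ij}\ne0}|X_i-X_j|$ satisfies $|\ell'|\le C\ell^{-\alpha}$. Admissibility says that $\ell^{-\alpha-1}$ is locally integrable, so $\log\ell$ is locally bounded. Admissible solutions are therefore the classical collision-free ones.

(b) {\em A dominant rotation.} Let $w_{ij}\ge0$, and let $K$ be $C^1$ off the origin with
\[
|K|+|x||\nabla K|\le C|x|^{-\alpha},\qquad \divop K\ge c|x|^{-\beta}-C,\qquad 0<\frac{\alpha d}{d-1}<\beta<d .
\]
If $|x|\ge|y|/2$, the difference quotient of $K$ is at most $C|y|^{-\alpha-1}$. Otherwise it is at most
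\[
C|x|^{-\alpha}|y|^{-1}\le C|x|^{-\beta}+C|y|^{-\beta/(\beta-\alpha)}.
\]
All these exponents are less than $d$, so \eqref{K1} and \eqref{K2} hold with $p=1$ and $G=C|x|^{-\beta}$. Since $\beta<\alpha+1$ is allowed, the leading singularity may be divergence free.

(c) {\em Weights of both signs.} Let $K\in W^{1,p}$ with $p>d$ and $\divop K\in L^\infty$. By Morrey's inequality we may take $G=0$ and $\Gamma=C(\mathsf M|\nabla K|^{p_0})^{1/p_0}$, where $d<p_0<p$ and $\mathsf M$ is the maximal function. The discontinuous planar kernel $x^\perp/|x|$ is also covered, with $G=0$, $\Gamma=2/|x|$ and $p<2$.

(d) {\em Further kernels for Theorem \ref{second}.} Condition \eqref{K3} holds for any weights if $K$ and $\divop K$ are bounded. For $d=2$ and $w_{ij}\ge0$, it holds for
\[
K(x)=\frac{x^\perp}{|x|^{\alpha+1}}+\kappa\frac{x}{|x|^\beta},\qquad \kappa>0,\quad1\le\alpha<\beta<2,\quad 1<p<\frac2\beta .
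\]
The case $\alpha=1$ is the Biot--Savart kernel with a weaker repulsive correction. For the kernels in (d), our result is local in time and concerns limits of the mollified dynamics.

\subsection{Sketch of the proof}
\mbox{}

\step{Step 1: Dissipation.} By \eqref{K2}, close encounters expand volume in $\R^{dN}$. The first moments limit the possible expansion. This bounds $\frac1N\sum_{i,j}|w_{ij}|\,\E\int_0^TG(X_i-X_j)\,dt$ without any energy or symmetry.

\step{Step 2: Few possible environments.} Agent $i$ sees the others through the measure $\sum_jw_{ij}\delta_{X_j(t)}$. Under \eqref{small}, the family of these measures is close to an element of a list of size $e^{o(N)}$, drawn up independently of the initial data. We build the list by Maurey's sampling method \cite{Pis}. The principle that low complexity leads to mean-field behavior comes from Chatterjee and Dembo \cite{CD}, and \eqref{small} is the condition used by Basak and Mukherjee \cite{BM} for Potts models.

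\step{Step 3: Independent tracers.} Each element of the list drives $N$ independent tracers with densities bounded in $L^q$. Averages over the tracers concentrate uniformly over the list, so we may use the element selected by the true dynamics. Holding \cite{Hol} used a law of large numbers uniform over drifts for exchangeable diffusions with H\"older kernels. We compare agents and tracers with the logarithmic functional of Crippa and De Lellis \cite{CDL}. Step 1 controls $G$ along the agents, and the density bound controls $\Gamma$ along the tracers. Asymmetric estimates of the type \eqref{K1} were used for uniqueness of flows in \cite{CC,BCD}.

\step{Step 4: The limit graph.} We label each McKean agent by two curves: its law, and the weighted sum of the laws of its neighbors. The labels lie in a compact space, on which the vertex and edge measures have weak limits. This replaces the hierarchy of trees of \cite{JPS}. It is related to iterated degree measures \cite{GRo} and to the profiles of \cite{BS}.

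\medskip
Theorem \ref{second} follows the method of \cite{JW}. The new ingredient is an exponential estimate for weighted sums whose terms are controlled only from above.

\section{The McKean system}

As in \cite{JPS}, the independent approximation of \eqref{ode} is
\begin{equation}\label{mckean}
\frac{d\bar X_i}{dt}=\bar u_i(t,\bar X_i),\quad\bar X_i(0)=X_i^0,\qquad \bar u_i=K*\bar\nu_i,\quad\bar\nu_i=\sum_jw_{ij}\bar f_j,
\end{equation}
where $\bar f_j(t)$ is the law of $\bar X_j(t)$. Thus $\partial_t\bar f_i+\divop(\bar u_i\bar f_i)=0$.

We use two standard facts. Let $u$ and $v$ be bounded fields, uniformly Lipschitz in $x$. Let $Z$ and $Y$ be their respective trajectories from the same random point, with density $g(0)$, and let $g(t)$ be the density of $Y(t)$. Liouville's formula gives, for $B\ge0$,
\begin{equation}\label{Lq}
\|g(t)\|_{L^q}\le e^{Bt}\|g(0)\|_{L^q}\qquad\text{if }\divop v\ge-B .
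\end{equation}
Gronwall's lemma gives a bound in which the Lipschitz constant of $v$ does not appear:
\begin{equation}\label{compare}
\E\sup_{\tau\le t}|Y(\tau)-Z(\tau)|\le e^{t\Lip u}\int_0^t\!\!\int|v-u|\,g\,dx\,d\tau .
\end{equation}

\begin{pro}\label{pmck}
Under the assumptions of Theorem \ref{main}, system \eqref{mckean} has a global solution such that, for every $T$,
\begin{equation}\label{bounds}
\sup_{t\le T}\max_i\Big(\|\bar f_i(t)\|_{L^q}+\int|x|^2\bar f_i(t)\,dx+\|\bar u_i(t)\|_{W^{1,\infty}}\Big)\le C .
\end{equation}
It is unique in this class. A uniform bound on $\|f^0_i\|_{W^{1,1}\cap W^{1,\infty}}$, or on $\Lip(\log f_i^0)$, propagates to $[0,T]$ uniformly in $i$ and $N$.
\end{pro}

\begin{proof}
Let $\mathcal S$ be the set of families $g=(g_i)$ of narrowly continuous curves of probability densities on $[0,T]$ with $\|g_i(t)\|_{L^q}\le M_0e^{At}$. It is complete for $\sup_t\max_i\|\cdot\|_*$. For $g\in\mathcal S$, the field $u_i=\sum_jw_{ij}K*g_j$ is bounded in $W^{1,\infty}$ by \eqref{lip}, and $\divop u_i\ge-A$ by \eqref{K2}. Let $(\cL g)_i$ be the image of $f_i^0$ by its flow. By \eqref{Lq}, $\cL$ maps $\mathcal S$ to itself. By \eqref{compare} and \eqref{dual},
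\[
\max_i\|(\cL g-\cL\tilde g)_i(t)\|_*\le C\int_0^t\max_i\|(g-\tilde g)_i(\tau)\|_*\,d\tau .
\]
So the Picard iterates converge to a unique fixed point. Any solution satisfying \eqref{bounds} lies in $\mathcal S$ by \eqref{Lq}. The moment bound follows from $|\bar X_i(t)|\le|X_i^0|+Ct$. Propagation of regularity is proved in Appendix \ref{app}.
\end{proof}

Each $\bar X_i$ is a deterministic function of $X_i^0$, so these processes are independent.

\section{Entropy dissipation and the singular dynamics}

In this section and the next we work under the assumptions of Theorem \ref{main} and fix $T$. For $s\in(0,1]$, let $X^s$ solve \eqref{ode} with the smooth kernel $K_s$, and set
\[
D_i^s:=\int_0^T\sum_j|w_{ij}|\,G_s(X_i^s-X_j^s)\,dt .
\]
For an admissible solution $X$, define $D_i$ by the same formula with $G$ and $X$. By \eqref{absorb},
\begin{equation}\label{length}
\int_0^T|\dot X_i^s|\,dt\le\theta D_i^s+C_\theta T,\qquad\int_0^T|\dot X_i|\,dt\le\theta D_i+C_\theta T .
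\end{equation}

\begin{lem}[Dissipation]\label{diss}
We have $\sum_i\E D_i^s\le CN$ for all $s\in(0,1]$.
\end{lem}

\begin{proof}
The flow $X^0\mapsto X^s(T)$ is a diffeomorphism of $\R^{dN}$. Since $w_{ii}=0$, the mollified form of \eqref{K2} shows that its Jacobian $J$ satisfies
\begin{equation}\label{jac}
\log J=\int_0^T\sum_{i,j}w_{ij}\divop K_s(X_i^s-X_j^s)\,dt\ge a\sum_iD_i^s-ANT .
\end{equation}
Let $\gamma(x)=c_de^{-|x|}$ be normalized to have mass one. A change of variables gives
\[
\E\Big[J\prod_i\frac{\gamma(X_i^s(T))}{\max\{1,f_i^0(X_i^0)\}}\Big]\le\int_{\R^{dN}}\gamma^{\otimes N}=1 .
\]
We have $\int f_i^0\log^+f_i^0\le C$ because $q>1$. Jensen's inequality and \eqref{length} now yield
\[
\E\log J\le CN+\sum_i\E|X_i^s(T)|\le (C+C_\theta T)N+\theta\sum_i\E D_i^s .
\]
The $D_i^s$ are bounded for fixed $s$. We take $\theta=\min\{1,a/2\}$ and compare with \eqref{jac}.
\end{proof}

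\begin{pro}\label{wp}
Almost surely, \eqref{ode} has exactly one admissible solution $X$. For fixed $N$, $X^s\to X$ in probability, uniformly on $[0,T]$, as $s\to0$. Moreover
\begin{equation}\label{D}
\frac1N\sum_i\E D_i\le C .
\end{equation}
\end{pro}

\begin{proof}
Fix $N$. Put $D^s=\sum_iD_i^s$, and define $\tilde D^s$ in the same way with $\Gamma_s$ in place of $G_s$. By Lemma \ref{diss} and \eqref{length}, $D^s$ and $\sup_{t\le T}|X^s(t)|$ are bounded in probability, uniformly in $s$.

The same is true of $\tilde D^s$. Indeed, the Jacobian at time $t$ is at least $e^{-ANt}$, so the density of $X^s(t)$ is bounded in $L^q(\R^{dN})$ uniformly in $s$ and $t\le T$. The functions $\Gamma_s(x_i-x_j)$ are bounded in $L^p$ on each ball of $\R^{dN}$. Hence the expectation of $\tilde D^s$ on the event $\{\sup_t|X^s|\le R\}$ is bounded uniformly in $s$, for each $R$.

By \eqref{point}, $\Delta=\max_i|X_i^s-X_i^r|$ satisfies
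\[
\Delta'\le(2\Delta+r+s)\sum_{i,j}|w_{ij}|\big(G_s(X_i^s-X_j^s)+\Gamma_r(X_i^r-X_j^r)\big),
\]
and therefore
\begin{equation}\label{cauchy}
\sup_{t\le T}\Delta\le(r+s)\exp(2D^s+2\tilde D^r).
\end{equation}
So $X^s$ is Cauchy in probability. Let $X$ be its limit, and choose $s_n\to0$ along which the convergence is almost sure. Lower semicontinuity gives $\liminf G_{s_n}(x_n)\ge G(x)$ whenever $x_n\to x$. Fatou's lemma then gives \eqref{D}. By \eqref{point} with $s=0$,
\[
\int_0^T\sum_{i,j}|w_{ij}|\,|K(X_i-X_j)-K_r(X_i^r-X_j^r)|\,dt\le\Big(2\sup_{t\le T}\max_i|X_i-X_i^r|+r\Big)\Big(\sum_iD_i+\tilde D^r\Big).
\]
The right side tends to zero in probability, so $X$ solves \eqref{ode}. Since $T$ is arbitrary, $X$ is global and admissible.

Finally, \eqref{cauchy} holds with $s=0$ and any admissible solution in place of $X^s$. Along a deterministic sequence $r\to0$ we have $r\exp(2\tilde D^r)\to0$ almost surely. On that event all admissible solutions coincide on $[0,T]$.
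\end{proof}

\section{Propagation of independence}

We now prove \eqref{rate}. We may assume $\eps_N>0$.

\subsection{A weighted law of large numbers}
For $h\in(0,1]$, choose a set $\Lambda_h\subset\R^d$ of at most $Ch^{-2d}$ points and a Borel map $Q:\R^d\to\Lambda_h$ with $|Qx-x|\le h$ for $|x|\le1/h$. Then
\begin{equation}\label{quant}
\|\delta_x-\delta_{Qx}\|_*\le2h(1+|x|)\qquad\text{for all }x.
\end{equation}
Let $(b_j,Z_j)\in\R\times\Lambda_h$ be independent pairs and $\sigma=\sum_jb_j\delta_{Z_j}$. The variances of the masses $\sigma(\{x\})$, $x\in\Lambda_h$, add up to at most $\sum_j\E b_j^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{var}
\E\|\sigma-\E\sigma\|_*\le Ch^{-d}\Big(\sum_j\E b_j^2\Big)^{1/2}.
\end{equation}
For deterministic $b_j$ with $\sum_j|b_j|\le1$ and for $t\le T$, we deduce from \eqref{bounds}, \eqref{quant} and \eqref{var} that
\begin{equation}\label{lln}
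\E\Big\|\sum_jb_j\big(\delta_{\bar X_j(t)}-\bar f_j(t)\big)\Big\|_*\le Ch+Ch^{-d}\Big(\sum_jb_j^2\Big)^{1/2}.
\end{equation}

For the rest of this section we choose
\[
h=\eps_N^{1/(2d+6)},\qquad r=h^{1/(d+3)} .
\]
The numbers $\kappa_i=\sum_jw_{ij}^2$ then satisfy
\begin{equation}\label{kappa}
\frac1N\sum_i\kappa_i=h^{2d+6},\qquad\frac1N\sum_i\sqrt{\kappa_i}\le h^{d+3}.
\end{equation}

\subsection{A short list of environments}
Let $S\subset\{1,\dots,N\}$ contain each index independently with probability $h^4$, independently of the initial data. Set $b_{ij}=h^{-4}w_{ij}\mathbf 1_{j\in S}$, and
\[
\tilde w_{ij}=b_{ij}\quad\text{if }\sum_l|b_{il}|\le2,\qquad\tilde w_{ij}=0\quad\text{otherwise}.
\]
Thus $\tilde w_{ij}$ is a non-negative multiple of $w_{ij}$, and $\sum_j|\tilde w_{ij}|\le2$.

Divide $[0,T]$ into $\lceil1/h\rceil$ equal intervals. Let $\cZ$ be the set of families $z=(z_j)_{j\in S}$ of $\Lambda_h$-valued paths that are constant on each interval. Then $\log\#\cZ\le Ch^{-2}\#S$, so
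\begin{equation}\label{card}
\E\log\#\cZ\le CNh^2 .
\end{equation}
We compare the true environments
\[
\nu_i(t)=\sum_jw_{ij}\,\delta_{X_j(t)},\qquad\nu_i^+(t)=\sum_j|w_{ij}|\,\delta_{X_j(t)}
\]
with those defined, for $z\in\cZ$, by
\[
m_i^z(t)=\sum_{j\in S}\tilde w_{ij}\,\delta_{z_j(t)},\qquad m_i^{z,+}(t)=\sum_{j\in S}|\tilde w_{ij}|\,\delta_{z_j(t)} .
\]

\begin{lem}\label{list}
There is a random $\hat z\in\cZ$ such that $e_i:=\|\nu_i-m_i^{\hat z}\|_*+\|\nu_i^+-m_i^{\hat z,+}\|_*$ satisfies
\[
\frac1N\sum_i\E\int_0^Te_i(t)\,dt\le Ch .
\]
\end{lem}

\begin{proof}
Let $\hat X_j(t)=QX_j(t_k)$ on the interval with left endpoint $t_k$, and take $\hat z=(\hat X_j)_{j\in S}$. By \eqref{quant},
\[
\int_0^T\|\delta_{X_j(t)}-\delta_{\hat X_j(t)}\|_*\,dt\le Ch\Big(1+|X_j^0|+\int_0^T|\dot X_j|\,dt\Big).
\]
By the column bound in \eqref{sums}, \eqref{length} and \eqref{D}, replacing $X_j$ by $\hat X_j$ in $\nu_i$ costs at most $Ch$ in the stated average.

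Next condition on the initial data. Since $\E b_{ij}=w_{ij}$ and $\sum_j\E b_{ij}^2=h^{-4}\kappa_i$, inequality \eqref{var} gives
\[
\E\Big\|\sum_j(b_{ij}-w_{ij})\,\delta_{\hat X_j(t)}\Big\|_*\le Ch^{-d-2}\sqrt{\kappa_i}.
\]
By Chebyshev's inequality, row $i$ is set to zero with probability at most $h^{-4}\kappa_i$. In that case the error is at most $1$. By \eqref{kappa}, both contributions average to at most $Ch$. The same argument applies to $\nu_i^+$.
\end{proof}

The element $\hat z$ depends on all the initial positions. The next lemma shows that this dependence has little effect on averages.

\begin{lem}\label{select}
For each value of $S$ and each $z\in\cZ$, let $\phi_1^z,\dots,\phi_N^z:\R^d\to[0,B]$ be Borel functions. Then
\[
\E\,\frac1N\sum_i\phi_i^{\hat z}(X_i^0)\le\E\,\frac1N\sum_i\int\phi_i^{\hat z}f_i^0\,dx+CBh .
\]
\end{lem}

\begin{proof}
Condition on $S$, and let $U^z=\frac1N\sum_i\big(\phi_i^z(X_i^0)-\int\phi_i^zf_i^0\big)$. Hoeffding's lemma gives $\E[e^{\lambda U^z}|S]\le e^{\lambda^2B^2/(8N)}$ for $\lambda>0$. Summing over $z$ and using Jensen's inequality,
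\[
\E\big[\max_zU^z\,\big|\,S\big]\le\frac{\log\#\cZ}{\lambda}+\frac{\lambda B^2}{8N}.
\]
Take $\lambda=Nh/B$ and use \eqref{card}.
\end{proof}

\subsection{Comparison through tracers}
For $z\in\cZ$, define the tracers by
\[
\frac{dY_i^z}{dt}=\big(K_r*m_i^z(t)\big)(Y_i^z),\qquad Y_i^z(0)=X_i^0 .
\]
For fixed $S$ and $z$, the path $Y_i^z$ is a function of $X_i^0$ alone. Let $g_i^z(t)$ be the image of $f_i^0$ by this flow. By \eqref{K2} and the properties of $\tilde w$, we have $\divop(K_r*m_i^z)\ge-2A$. Hence \eqref{Lq} gives
\begin{equation}\label{tracer}
\|g_i^z(t)\|_{L^1\cap L^q}\le C\qquad\text{for all }S,\ z,\ i\text{ and }t\le T .
\end{equation}

\begin{pro}\label{indep}
Estimate \eqref{rate} holds.
\end{pro}

\begin{proof}
Write $Y_i=Y_i^{\hat z}$ and $\eta=1/\log(1+1/r)$. Note that $h\le r\le\eta$.

\step{Step 1: Agents and tracers.} We split
\[
\dot X_i-\dot Y_i=\sum_jw_{ij}\big(K(X_i-X_j)-K_r(Y_i-X_j)\big)+K_r*(\nu_i-m_i^{\hat z})(Y_i).
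\]
Apply \eqref{point} with $s=0$ to the sum and \eqref{moll} to the last term. This gives
\[
\frac d{dt}\log\Big(1+\frac{|X_i-Y_i|}r\Big)\le\sum_j|w_{ij}|\,G(X_i-X_j)+\Gamma_r*\nu_i^+(Y_i)+Cr^{-d-2}e_i .
\]
By \eqref{moll} again, we may replace $\nu_i^+$ by $m_i^{\hat z,+}$ if we enlarge $C$. Thus
\begin{equation}\label{log}
\sup_{t\le T}\log\Big(1+\frac{|X_i-Y_i|}r\Big)\le D_i+\phi_i^{\hat z}(X_i^0)+Cr^{-d-2}\int_0^Te_i\,dt,
\end{equation}
where
\[
\phi_i^z(X_i^0):=\int_0^T\big(\Gamma_r*m_i^{z,+}(t)\big)(Y_i^z(t))\,dt .
\]
We have $0\le\phi_i^z\le Cr^{-d}$. By \eqref{holder} and \eqref{tracer}, for every $z$,
\[
\int\phi_i^zf_i^0\,dx=\int_0^T\sum_{j\in S}|\tilde w_{ij}|\int\Gamma_r(x-z_j(t))\,g_i^z(t,x)\,dx\,dt\le C .
\]
Now use \eqref{D} and Lemmas \ref{list} and \ref{select}. The expectation of the average of \eqref{log} over $i$ is at most $C(1+r^{-d}h+r^{-d-2}h)\le C$. By concavity, $1\wedge y\le\eta\log(1+y/r)$ for $y\ge0$. Therefore
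\begin{equation}\label{XY}
\frac1N\sum_i\E\Big[1\wedge\sup_{t\le T}|X_i-Y_i|\Big]\le C\eta .
\end{equation}

\step{Step 2: Tracers and McKean agents.} Fix $t\le T$ and let
\[
\psi_i^z(X_i^0):=1\wedge\sup_{\tau\le t}|Y_i^z(\tau)-\bar X_i(\tau)| .
\]
By \eqref{lip} and \eqref{bounds}, $|K_r*m_i^z-\bar u_i|\le|K_r*(m_i^z-\bar\nu_i)|+Cr$. We apply \eqref{compare} with $u=\bar u_i$, and then \eqref{dual} and \eqref{tracer}. For every $z$ we obtain
\[
\int\psi_i^zf_i^0\,dx\le Cr+C\int_0^t\|m_i^z-\bar\nu_i\|_*\,d\tau .
\]
Lemma \ref{select} with $B=1$ yields
\begin{equation}\label{YX}
\frac1N\sum_i\E\Big[1\wedge\sup_{\tau\le t}|Y_i-\bar X_i|\Big]\le Cr+\frac CN\sum_i\E\int_0^t\|m_i^{\hat z}-\bar\nu_i\|_*\,d\tau .
\end{equation}

\step{Step 3: Closing the estimate.} The triangle inequality gives
\[
\|m_i^{\hat z}-\bar\nu_i\|_*\le e_i+2\sum_j|w_{ij}|\,\big(1\wedge|X_j-\bar X_j|\big)+\Big\|\sum_jw_{ij}(\delta_{\bar X_j}-\bar f_j)\Big\|_* .
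\]
By \eqref{lln} and \eqref{kappa}, the expected average of the last term is at most $Ch$. Let $\mathcal E(t)$ be the left side of \eqref{rate} with $t$ in place of $T$. From \eqref{XY}, \eqref{YX}, Lemma \ref{list} and the column bound in \eqref{sums}, we find
\[
\mathcal E(t)\le C\eta+C\int_0^t\mathcal E(\tau)\,d\tau .
\]
Hence $\mathcal E(T)\le C\eta$. Finally $\eps_N=r^k$ with $k=2(d+3)^2$, so $\log(1+1/\eps_N)\le k/\eta$.
\end{proof}

\section{Building the extended graphon}

The following result uses neither \eqref{K1} nor \eqref{K2}, and serves for both theorems.

\begin{pro}\label{limit}
Let $K\in L^p+L^\infty$ and $T_*\in(0,\infty]$, and assume \eqref{sums}. For each $N$, let $(\bar f_i)$ solve \eqref{mckean} on $[0,T_*)$ and satisfy \eqref{bounds} for every $T<T_*$. Then there are a subsequence, an extended graphon $w$ and a solution $f$ of \eqref{vlasov} such that
\[
\sup_{t\le T}W_1\Big(\frac1N\sum_i\bar f_i(t),\int_0^1f(t,\cdot,\xi)\,d\xi\Big)\longrightarrow0\qquad\text{for all }T<T_* .
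\]
Uniform bounds on the $\bar f_i$ in $L^q$ or in $W^{1,1}\cap W^{1,\infty}$ are inherited by $f$.
\end{pro}

\begin{proof}
\mbox{}

\step{Step 1: A compact space of labels.} Give agent $i$ the label $y_i^N=(\bar f_i,\bar\nu_i)$, a pair of curves of measures. On $[0,T]$ these curves are uniformly Lipschitz for $\|\cdot\|_*$. They take values in a set $\{\sigma:\int(1+|x|^2)\,d|\sigma|\le C\}$, which is compact for that norm. Let $E$ be the closure of the set of all labels for locally uniform convergence in time. By the Arzel\`a--Ascoli theorem, $E$ is a compact metrizable space.

We write $y=(g_y,m_y)$ for its elements. They inherit the $L^q$ and moment bounds. They also inherit $W^{1,1}\cap W^{1,\infty}$ bounds, because a Lipschitz $BV$ function is in $W^{1,1}$. We claim that
\begin{equation}\label{closed}
\partial_tg_y+\divop\big(g_y\,K*m_y\big)=0\qquad\text{for all }y\in E .
\end{equation}
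This holds for labels. Let labels $y_n$ converge to $y$. For each $t$, the densities $m_{y_n}(t)$ are tight and converge weakly-$*$ in $L^q$. Since $K\in L^p+L^\infty$, it follows that $K*m_{y_n}(t)\to K*m_y(t)$ pointwise. These fields are bounded in $W^{1,\infty}$, so they converge locally uniformly. We may therefore pass to the limit in the weak form of \eqref{closed}.

\step{Step 2: Vertex and edge measures.} Define
\[
\pi_N=\frac1N\sum_i\delta_{y_i^N},\qquad\omega_N=\frac1N\sum_{i,j}w_{ij}\,\delta_{(y_i^N,y_j^N)},\qquad\omega_N^+=\frac1N\sum_{i,j}|w_{ij}|\,\delta_{(y_i^N,y_j^N)} .
\]
Along a subsequence they converge weakly to $\pi$, $\omega$ and $\omega^+$. We have $|\omega|\le\omega^+$, and by \eqref{sums} both marginals of $\omega^+$ are at most $\pi$.

Let $\Phi\in C(E)$, $\psi\in C_c^\infty(\R^d)$ and $t<T_*$. Then
\begin{equation}\label{consist}
\int_{E^2}\Phi(y)\,\langle g_{y'}(t),\psi\rangle\,\omega(dy,dy')=\int_E\Phi(y)\,\langle m_y(t),\psi\rangle\,\pi(dy).
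\end{equation}
Indeed, for $(\pi_N,\omega_N)$ this is the definition of $\bar\nu_i$, and both integrands are continuous. As an equality of measures on $E$, \eqref{consist} extends to bounded Borel $\Phi$.

\step{Step 3: Transfer to $[0,1]$.} Choose a Borel map $\Theta:[0,1]\to E$ that sends Lebesgue measure to $\pi$. Disintegrate Lebesgue measure as $\int\lambda_y\,\pi(dy)$, where the probability measure $\lambda_y$ is carried by $\Theta^{-1}(y)$ for $\pi$-a.e.\ $y$. Set
\[
w=\int_{E^2}\lambda_y\otimes\lambda_{y'}\,\omega(dy,dy'),\qquad f(t,\cdot,\xi)=g_{\Theta(\xi)}(t),
\]
with a jointly measurable choice of densities. Both marginals of $|w|$ are at most Lebesgue measure, so $w$ is an extended graphon.

Take $\Phi(y)=\int\chi\,d\lambda_y$ in \eqref{consist}, with $\chi$ bounded and Borel. We get
\[
\int_{[0,1]^2}\chi(\xi)\,\langle f(t,\cdot,\zeta),\psi\rangle\,w(\xi,d\zeta)\,d\xi=\int_0^1\chi(\xi)\,\langle m_{\Theta(\xi)}(t),\psi\rangle\,d\xi .
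\]
Using countably many $t$ and $\psi$, and continuity in time, we conclude that for a.e.\ $\xi$
\[
\int_0^1w(\xi,d\zeta)\,f(t,\cdot,\zeta)=m_{\Theta(\xi)}(t)\qquad\text{for all }t<T_* .
\]
Together with \eqref{closed}, this is \eqref{vlasov}.

Finally, $\frac1N\sum_i\bar f_i(t)=\int g_y(t)\,\pi_N(dy)$ converges narrowly to $\int_0^1f(t,\cdot,\xi)\,d\xi$. The second moments are bounded, so the convergence holds in $W_1$. It is uniform on $[0,T]$ because the velocities $\bar u_i$ are bounded.
\end{proof}

\section{A relative entropy estimate}

\subsection{A one-sided exponential inequality}
We use two published inequalities. First, independent centered variables satisfy $\E|\sum_jU_j|^p\le2\sum_j\E|U_j|^p$ for $1\le p\le2$ \cite{vBE}. Second, let $V\ge0$ be a bounded function of independent variables $Z_j$. Let $V^{(j)}$ be obtained by replacing $Z_j$ with an independent copy $Z_j'$, and let $\E'$ integrate over the copies only. Then \cite[Theorem 5]{BLM} gives
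\begin{equation}\label{blm}
\sum_j\E'(V-V^{(j)})_+^2\le cV\quad\Longrightarrow\quad\log\E e^{\lambda(V-\E V)}\le\frac{c\lambda^2}{1-c\lambda}\,\E V\qquad(0<\lambda<1/c).
\end{equation}

\begin{lem}\label{expo}
Let $Z_1,\dots,Z_N$ be independent, with laws $P_i$. Let $c_{ij}\ge0$ satisfy \eqref{sums}, with $c_{ii}=0$. Let $\phi_{ij}$ be bounded measurable functions such that, for all $x$ and $y$,
\[
\phi_{ij}(x,y)\le1,\qquad\E\phi_{ij}(x,Z_j)=\E\phi_{ij}(Z_i,y)=0 .
\]
There is a universal $\lambda_0>0$ such that, for $1\le p\le2$,
\[
\log\E\exp\Big(\lambda_0\sum_{i,j}c_{ij}\,\phi_{ij}(Z_i,Z_j)\Big)\le4\sum_{i,j}c_{ij}^p\,\E|\phi_{ij}(Z_i,Z_j)|^p .
\]
\end{lem}

The lower bounds of the $\phi_{ij}$ do not enter. The case of identical weights with two-sided bounds is in \cite{JW}. We begin with a standard decoupling; see \cite{DGR} for a recent use of decoupling for exchangeable Riesz gases.

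\begin{proof}
Let $\Psi(u)=e^u-1-u$. For $u\le1$ we have
\[
0\le\Psi(u)\le\min\{u^2,|u|\}\le|u|^p,\qquad\Psi'(u)^2(1+|u|)\le C_0\Psi(u),
\]
with $C_0\ge1$ universal. Set $\kappa=1/(4C_0)$ and $\lambda_0=\kappa/4$.

Let $I$ be a uniformly random subset of $\{1,\dots,N\}$. The full sum is four times the mean over $I$ of the sum restricted to $i\in I$ and $j\notin I$. By Jensen's inequality it suffices to fix $I$ and bound $\E\exp\sum_{i\in I}S_i(Z_i)$, where
\[
S_i(x)=\kappa\sum_{j\notin I}c_{ij}\,\phi_{ij}(x,Z_j)\le1 .
\]
Since $\int S_i\,dP_i=0$, we have $\int e^{S_i}dP_i=1+\int\Psi(S_i)\,dP_i$. Integrating first in $(Z_i)_{i\in I}$ gives
\[
\E\exp\sum_{i\in I}S_i(Z_i)\le\E e^V,\qquad V:=\sum_{i\in I}\int\Psi(S_i)\,dP_i .
\]

For $j\notin I$, replacing $Z_j$ by $Z_j'$ changes $S_i(x)$ by at most
\[
B_{ij}(x):=\kappa\,c_{ij}\big(2-\phi_{ij}(x,Z_j)-\phi_{ij}(x,Z_j')\big),
\]
because $1-\phi_{ij}\ge0$. The two cancellations and \eqref{sums} give
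\[
\sum_{i\in I}\int B_{ij}\,dP_i\le2\kappa,\qquad\sum_{j\notin I}\E'B_{ij}(x)\le2\kappa-S_i(x)\le1+|S_i(x)| .
\]
By convexity of $\Psi$, we have $V-V^{(j)}\le\sum_{i\in I}\int|\Psi'(S_i)|B_{ij}\,dP_i$. The Cauchy--Schwarz inequality then yields
\[
\sum_{j\notin I}\E'(V-V^{(j)})_+^2\le2\kappa\sum_{i\in I}\int\Psi'(S_i)^2(1+|S_i|)\,dP_i\le\frac V2 .
\]
By \eqref{blm} with $c=1/2$ and $\lambda=1$, we get $\log\E e^V\le2\E V$. Finally
\[
\E V\le\sum_{i\in I}\int\E|S_i(x)|^p\,P_i(dx)\le2\sum_{i,j}c_{ij}^p\,\E|\phi_{ij}(Z_i,Z_j)|^p .\qedhere
\]
\end{proof}

\subsection{Evolution of the entropy}

\begin{pro}\label{pent}
Let $K$ and the weights be as in Theorem \ref{second}. Let $(\bar f_i)$ solve \eqref{mckean} on $[0,T]$ with $\Lip(\log\bar f_i(t))\le L$, and put $\bar F_t=\bigotimes_i\bar f_i(t)$. Then, with $C$ depending also on $L$,
\[
\cH(F_t^s|\bar F_t)\le C\sum_{i,j}|w_{ij}|^p+CNs\qquad(t\le T,\ 0<s\le1).
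\]
\end{pro}

\begin{proof}
A probability density with $L$-Lipschitz logarithm is bounded in $W^{1,1}\cap W^{1,\infty}$ in terms of $L$ and $d$. By \eqref{holder}, $K*\bar f_j$ and $\divop K*\bar f_j$ are bounded in $W^{1,\infty}$. Replacing $K$ by $K_s$ therefore changes them by at most $Cs$. Moreover $\log\bar f_i$ is Lipschitz in $(t,x)$, with
\[
\partial_t\log\bar f_i=-\bar u_i\cdot\nabla\log\bar f_i-\divop\bar u_i .
\]

Choose a Borel version of $\nabla\log\bar f_i$ bounded by $L$, and define
\begin{align*}
\psi_{ij}(x,y)&=-\sgn(w_{ij})\big(K_s(x-y)\cdot\nabla\log\bar f_i(x)+\divop K_s(x-y)\big),\\
\phi_{ij}(x,y)&=\psi_{ij}(x,y)-\int\psi_{ij}(x,y')\,\bar f_j(y')\,dy' .
\end{align*}
These functions are bounded for fixed $s$. Integration by parts gives $\int\psi_{ij}(x,y)\bar f_i(x)\,dx=0$, so $\phi_{ij}$ has both cancellations of Lemma \ref{expo}. Mollifying \eqref{K3} gives $\psi_{ij}\le M_L$ when $w_{ij}\neq0$. By \eqref{holder} and the boundedness of the densities, there are $M>0$ and $C$, independent of $s$, such that
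\[
\phi_{ij}\le M,\qquad\iint|\phi_{ij}(x,y)|^p\,\bar f_i(x)\bar f_j(y)\,dx\,dy\le C .
\]

We differentiate $\log(F_t^s/\bar F_t)$ along the smooth flow $X^s$. The chain rule holds for a.e.\ time and initial point, since $\log\bar F$ is Lipschitz and the flow is a diffeomorphism. Liouville's formula gives
\[
\frac d{dt}\log\frac{F_t^s}{\bar F_t}(X^s(t))\le\sum_{i,j}|w_{ij}|\,\phi_{ij}(X_i^s,X_j^s)+CNs .
\]
Take expectations and use the entropy inequality $\int U\,dF\le\cH(F|\bar F)+\log\int e^Ud\bar F$ with $U=\frac{\lambda_0}M\sum_{i,j}|w_{ij}|\phi_{ij}$. By Lemma \ref{expo},
\[
\frac d{dt}\cH(F_t^s|\bar F_t)\le\frac M{\lambda_0}\cH(F_t^s|\bar F_t)+C\sum_{i,j}|w_{ij}|^p+CNs .
\]
The initial relative entropy is zero, and Gronwall's lemma concludes.
\end{proof}

\begin{rem}[Failure at the Coulomb exponent]\label{coulomb}
Let $d\ge3$, $K=x/|x|^d$ and $w_{ij}=1/(N-1)$ for $i\ne j$. Let $f$ be a smooth, bounded, rapidly decaying solution of $\partial_tf+\divop(fK*f)=0$, and take i.i.d.\ data with density $f(0)$. Then $\bar f_i=f$. The interaction energy decreases, so there are no collisions. Since $\divop K=0$ off the origin, the particle flow preserves volume. Hence
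\[
\frac1N\cH\big(F_t|f(t)^{\otimes N}\big)=\int f(0)\log f(0)\,dx-\E\log f(t,X_1(t)).
\]
Suppose that the left side tends to zero for some $t>0$. By superadditivity and Pinsker's inequality, the law of $X_1(t)$ tends to $f(t)$ in total variation. As $\log f(t)$ is bounded above, the lower limit of the right side is at least
\[
\int f(0)\log f(0)\,dx-\int f(t)\log f(t)\,dx=|\mathbb S^{d-1}|\int_0^t\!\!\int f^2\,dx\,d\tau>0 .
\]
This is a contradiction. The argument says nothing against convergence in weaker topologies.
\end{rem}

\section{Proof of the main results: Theorems \ref{main} and \ref{second}}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) are Propositions \ref{wp} and \ref{indep}.

For (iii), put $\Delta_i=\sup_{t\le T}|X_i-\bar X_i|$. By \eqref{length} and \eqref{bounds}, for each $\theta\in(0,1]$ there is $C_\theta'\ge1$ with $\Delta_i\le C_\theta'+\theta D_i$. Distinguishing the cases $\Delta_i\le1$ and $\Delta_i>1$, we get
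\[
\Delta_i\le C_\theta'\,(1\wedge\Delta_i)+\theta D_i .
\]
By \eqref{rate}, \eqref{small} and \eqref{D}, $\limsup_N\frac1N\sum_i\E\Delta_i\le C\theta$. Since $\theta$ is arbitrary, the measure $\bar\mu_N=\frac1N\sum_i\delta_{\bar X_i}$ satisfies
\[
\E\sup_{t\le T}W_1(\mu_N(t),\bar\mu_N(t))\le\frac1N\sum_i\E\Delta_i\longrightarrow0 .
\]

Next apply \eqref{lln} with $b_j=1/N$ and $h=N^{-1/(2d+2)}$. Together with \eqref{W1}, it shows that $\E W_1(\bar\mu_N(t),\frac1N\sum_i\bar f_i(t))\to0$ for each $t$. Both curves are $C$-Lipschitz in time for $W_1$, so the same holds with $\sup_{t\le T}$ inside the expectation. Propositions \ref{pmck} and \ref{limit} now provide the subsequence, $w$ and $f$, with the stated convergence and regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Lemma \ref{local} provides $T_*$ and a solution of \eqref{mckean} to which Propositions \ref{limit} and \ref{pent} apply. A family with bounded entropy relative to a fixed probability measure is tight, and relative entropy is narrowly lower semicontinuous. Letting $s\to0$ in Proposition \ref{pent} gives the first inequality in \eqref{entrate}. The second follows from H\"older's inequality and \eqref{sums}.

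Let $\phi$ be continuous with $|\phi|\le1$, and set $U=\sum_i\big(\phi(x_i)-\int\phi\bar f_i(t)\big)$. Hoeffding's lemma gives $\int e^{\lambda|U|}d\bar F_t\le2e^{\lambda^2N/2}$. By the entropy inequality, for every $\lambda>0$,
\[
\frac1N\int|U|\,dF_t\le\frac{\cH(F_t|\bar F_t)+\log2}{\lambda N}+\frac\lambda2 .
\]
Under \eqref{small}, the left side therefore tends to zero. Proposition \ref{limit} identifies the limit of the empirical measure.

Finally, assume \eqref{K1} and \eqref{K2}. Then \eqref{K3} follows from \eqref{absorb} with $\theta=\min\{1,a/L\}$. The initial densities are uniformly bounded, so Proposition \ref{pmck} gives the required solution on every $[0,T]$. By Proposition \ref{wp}, $F_t$ is the law of $X(t)$.
\end{proof}

\appendix

\section{Technical proofs on the McKean system}\label{app}

We keep the map $\cL$ and the fields $u_i=\sum_jw_{ij}K*g_j$ from the proof of Proposition \ref{pmck}. Let $Z_i(\tau;t,x)$ be the trajectory of $u_i$ that passes through $x$ at time $t$. Then
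\begin{equation}\label{formula}
(\cL g)_i(t,x)=f_i^0(Z_i(0;t,x))\,\exp\Big(-\int_0^t\divop u_i(\tau,Z_i(\tau;t,x))\,d\tau\Big).
\end{equation}
Since $\divop K\in L^p+L^\infty$, estimate \eqref{holder} gives
\begin{equation}\label{graddiv}
\|\nabla\divop u_i(\tau)\|_{L^\infty}\le C\max_j\|\nabla g_j(\tau)\|_{L^1\cap L^q}.
\end{equation}

\begin{proof}[End of the proof of Proposition \ref{pmck}]
According to the assumption on the data, let $R_g(t)$ be either $\max_i\|\nabla g_i(t)\|_{L^1\cap L^\infty}$ or $\max_i\Lip(\log g_i(t))$. In both cases $\|\nabla g_j\|_{L^1\cap L^q}\le CR_g$ for $g\in\mathcal S$. By \eqref{lip}, the flows are bi-Lipschitz and $\divop u_i$ is bounded, with constants that do not depend on $R_g$. Differentiating \eqref{formula}, or its logarithm, and using \eqref{graddiv}, we obtain
\[
R_{\cL g}(t)\le C_1\Big(1+\int_0^tR_g(\tau)\,d\tau\Big).
\]
So $\cL$ preserves the bound $R_g(t)\le C_1e^{C_1t}$. This bound holds for the iterates started from $g_i\equiv f_i^0$, and it passes to their narrow limit.
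\end{proof}

\begin{lem}\label{local}
Under the assumptions of Theorem \ref{second}, there are $T_*,L>0$, independent of $N$, and a solution of \eqref{mckean} on $[0,T_*]$ satisfying \eqref{bounds} and $\Lip(\log\bar f_i(t))\le L$.
\end{lem}

\begin{proof}
Let $L_0$ bound the $\Lip(\log f_i^0)$, and put $L=L_0+1$. Consider the closed subset of $C([0,T_*];L^1)^N$ formed by the families of probability densities with $\Lip(\log g_i(t))\le L$. These densities are bounded in $W^{1,1}\cap W^{1,\infty}$. By \eqref{holder}, $u_i$ and $\divop u_i$ are bounded in $W^{1,\infty}$. Formula \eqref{formula} gives
\[
\Lip\big(\log(\cL g)_i(t)\big)\le e^{Ct}(L_0+Ct)\le L\qquad(t\le T_*)
\]
if $T_*$ is small. Also $|\partial_t(\cL g)_i|\le C(\cL g)_i$, so $\cL$ preserves this set.

The difference $(\cL g-\cL\tilde g)_i$ solves the continuity equation with field $u_i$ and source $-\divop((u_i-\tilde u_i)(\cL\tilde g)_i)$. By Fubini's theorem and \eqref{holder},
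\begin{align*}
\|(\cL g-\cL\tilde g)_i(t)\|_{L^1}&\le\int_0^t\!\!\int\big(|\divop(u_i-\tilde u_i)|+L|u_i-\tilde u_i|\big)(\cL\tilde g)_i\,dx\,d\tau\\
&\le C\int_0^t\max_j\|(g-\tilde g)_j(\tau)\|_{L^1}\,d\tau .
\end{align*}
Hence $\cL$ has a fixed point. Its second moments are bounded because its velocity fields are bounded.
\end{proof}

\end{document}
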